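\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\cB}{\overline{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Susp}{\mathrm{Susp}}

\title{A topological characterization of strong computable type}
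\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A compact space has strong computable type if, relative to every oracle, each of its semicomputable copies is computable. Amir and Hoyrup found a topological condition that is equivalent to this property up to an unspecified oracle. We give a characterization that is both exact and purely topological. There is a single lifting and deformation problem, made of compact polyhedra, such that a compact metrizable space or pair has strong computable type if and only if it is minimal for the unsolvability of that problem. The proof rests on Higman's embedding theorem.

We also show that the oracle in the earlier result cannot be removed. For compact absolute neighborhood retracts, the halting problem is always enough and is sometimes needed. For one-dimensional spaces, no fixed oracle is enough. The examples answer three questions of Amir and Hoyrup.
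\end{abstract}

\section{Introduction}

A compact set can be described to a computer in two ways. From the outside, one lists the finite unions of rational balls that contain it. From the inside, one lists the rational balls that meet it. The set is \emph{semicomputable} if a program produces the first list, and \emph{computable} if programs produce both. In general the second list cannot be recovered from the first one, even for a line segment.

The shape of the set can change this. Miller \cite{Miller02} proved that a semicomputable topological sphere in a Euclidean space is always computable. A space all of whose semicomputable copies are computable is said to have \emph{computable type}. Iljazovi\'c established the property for circularly chainable continua that are not chainable \cite{Ilja09} and for closed manifolds \cite{Ilja13}. Amir and Hoyrup determined which finite simplicial complexes have it \cite{AH22,AH24}.

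The central problem of the subject is to describe these spaces in topological terms. To make it meaningful for spaces that have no semicomputable copy at all, Amir and Hoyrup \cite{AH} introduced \emph{strong computable type}, which is computable type relative to every oracle. They gave two kinds of answers. The first kind is exact, but refers to effectively closed classes of compact sets, hence to algorithms. The second is a topological condition, which we call \emph{rigidity}: small deformations of the space cannot accumulate on a proper subset. Rigidity is equivalent to strong computable type only after an oracle, depending on the space, has been added.

This leaves two questions. Is rigidity already equivalent to strong computable type? If not, does strong computable type have any description that makes no reference to computation? We show that the first answer is no and the second is yes.

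\subsection{Summary of the main results}

We begin with an informal account. Consider compact polyhedra $P$, $M\subseteq K$ and $L\subseteq K$, together with a map $p:M\to P$ and a retraction $q:K\to M$. They pose a \emph{homotopy problem} about any map $f$ into $P$: lift $f$ to $M$, then deform the lift into $L$ without leaving the fibers of $q$. A space $X$ is \emph{minimal} for this problem if there is a map $f$ from the cone of $X$ to $P$ for which the problem has no solution, even approximately, although it has a solution over each proper closed subset of $X$. This is a problem of arity $1$. In a problem of arity $2$, the deformation is applied to pairs of points lying on a common ray of the cone.

\begin{introthm}[Theorem \ref{thm_main}]
A compact metrizable space, or pair, has strong computable type if and only if it is minimal for some homotopy problem. One fixed problem of arity $2$ works for all pairs. For each $d$, one fixed problem of arity $1$ works for all pairs of dimension at most $d$.
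\end{introthm}

The condition involves only finite complexes and continuous maps. The extension and null-homotopy obstructions studied in \cite{AH} are special cases of homotopy problems. The theorem therefore says that the method of that article, once the two operations of lifting and deforming are combined, accounts for every instance of strong computable type.

We then measure the gap between rigidity and strong computable type. A compact metric space has the \emph{$\epsilon$-surjection property} if every self-map that moves points by less than $\epsilon$ is onto. For finite simplicial complexes, having this property for some $\epsilon$ is equivalent to computable type \cite{AH22}. For absolute neighborhood retracts (ANRs), the difference is exactly the halting problem $\emptyset'$.

\begin{introthm}[Theorems \ref{thm_ANR} and \ref{thm_counter}]
A compact ANR has the $\epsilon$-surjection property for some $\epsilon>0$ if and only if it has strong computable type relative to $\emptyset'$. There is such an ANR, of dimension at most $3$, that does not have computable type and for which no oracle failing to compute $\emptyset'$ suffices.
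\end{introthm}

In particular the $\epsilon$-surjection property does not imply strong computable type, which settles a question raised after Corollary 5.5 in \cite{AH}. Outside the class of ANRs, the oracle can be arbitrarily complicated.

\begin{introthm}[Corollary \ref{cor_curves}]
For every oracle $O$ there is a rigid one-dimensional space that does not have strong computable type relative to $O$. Among the one-dimensional spaces having strong computable type, one properly contains a copy of itself and another has infinitely many connected components.
\end{introthm}

The last sentence answers Questions 2 and 4 of \cite{AH}.

The model for the first theorem comes from group theory. Higman \cite{Higman61} characterized the finitely generated recursively presented groups as the finitely generated subgroups of finitely presented groups, and Boone and Higman \cite{BH74} gave an algebraic characterization of solvability of the word problem. Jeandel \cite{Jeandel17} and Jeandel and Vanier \cite{JV19} developed analogous results in other settings, notably for subshifts. We use Higman's theorem itself to replace an enumerable family of obstructions by one finite complex. From \cite{AH} we borrow the Baire category argument that produces this family, and the way ANRs make homotopical conditions semidecidable.

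The characterization has the same limits as its model. The universal polyhedra come from a universal machine and are very large, and the map $f$ that we construct carries a program in the form of a winding number. The theorem identifies the nature of strong computable type; it does not make the property easy to test on a given space. It says nothing about unrelativized computable type.

Section \ref{sec_background} collects the background. Section \ref{sec_problems} defines homotopy problems, states the characterization and proves its easier half. Section \ref{sec_higman} builds the universal polyhedra, and Section \ref{sec_proof} uses them to prove the other half. Section \ref{sec_oracle} treats ANRs and curves.

\section{Background}\label{sec_background}

All maps are continuous. We write $I=[0,1]$ and give $\R^N$ the maximum norm. The Hilbert cube $Q$ carries the metric $d(x,y)=\sum_{l\geq1}2^{-l}|x_l-y_l|$, whose balls are convex. We identify $I^n$ with the set of points of $Q$ whose later coordinates vanish. A \textbf{pair} $(X,A)$ consists of a non-empty compact metrizable space and a closed subset, and a space $X$ is treated as the pair $(X,\emptyset)$.

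\subsection{Strong computable type}

A \textbf{basic open set} of $Q$ is a finite union of rational open balls. A compact set $X\subseteq Q$ is \textbf{semicomputable} if the basic open sets containing it form a computably enumerable (c.e.) set. It is \textbf{computable} if moreover the rational balls meeting it form a c.e.\ set.

\begin{defn}[\cite{AH}]
A pair has \textbf{strong computable type relative to $O$} if the following holds for each of its copies $(X,A)$ in $Q$ and each oracle $O'$ that computes $O$: if $X$ and $A$ are semicomputable relative to $O'$, then $X$ is computable relative to $O'$. It has \textbf{strong computable type} if this holds for $O=\emptyset$. It has \textbf{computable type} if the implication holds for $O'=\emptyset$.
\end{defn}

A condition on a compact set $Y\subseteq Q$ is \textbf{semidecidable} if a machine, given any enumeration of the basic open sets containing $Y$, halts exactly when the condition holds. For an open ball $U$, such an enumeration for $X$ yields one for $X\setminus U$.

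We use the following standard principle, in various forms. The existence of a map from $Y$ to $\R^m$ or to $Q$ that satisfies given effectively open conditions at every point of $Y$ is semidecidable. Indeed, by Tietze's theorem and compactness, it is enough to search through a dense computable sequence of maps defined on $Q$. Whether one of them satisfies the conditions on all of $Y$ is semidecidable.

We need two results of Amir and Hoyrup. The first one is Theorem 4.7 of \cite{AH}, with its $\Pi^0_1$ property written out.

\begin{thm}[\cite{AH}]\label{thm_AH}
Suppose that $(X,A)\subseteq Q$ has strong computable type. There is a c.e.\ set $\V$ of pairs of basic open sets such that $(X,A)$ is contained in no member of $\V$, while $(Y,Y\cap A)$ is contained in some member of $\V$ for each closed $Y\subsetneq X$.
\end{thm}

Call $(X,A)\subseteq Q$ \textbf{rigid} if there is $\epsilon>0$ with the following property. For every closed $Y\subsetneq X$, there are neighborhoods $V$ of $Y$ and $V'$ of $Y\cap A$ such that no map $X\to Q$ moving points by less than $\epsilon$ sends $(X,A)$ into $(V,V')$. We only use this notion when $A$ is empty. A rigid space clearly has the $\epsilon$-surjection property.

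\begin{thm}[Corollary 5.3 in \cite{AH}]\label{thm_rigid}
A compact metrizable space is rigid if and only if it has strong computable type relative to some oracle.
\end{thm}

\subsection{Polyhedra and ANRs}

\begin{fact}\label{fact_top}
The following statements are classical \cite{Borsuk67,HW41,vanMill01}.
\begin{enumerate}
\item Compact polyhedra are ANRs. Two sufficiently close maps into a compact ANR are joined by a homotopy with small tracks. Whether a map into an ANR extends from a closed subset depends only on its homotopy class.
\item A contractible compact ANR is an absolute retract. Attaching a compact ANR to another one along a map defined on a closed ANR subset gives an ANR. A locally contractible compact subset of a Euclidean space is an ANR.
\item Let $X$ be compact metrizable, and let $\Omega$ be $Q$, or $I^n$ with $n\geq2\dim X+1$. The embeddings form a dense $G_\delta$ subset of the space of maps $X\to\Omega$.
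\item Let $T'\subseteq T\subseteq\R^m$ be homeomorphic to a compact polyhedral pair, and let $\theta>0$. There is a map from a neighborhood of $T$ to $T$ that moves points by less than $\theta$ and sends a neighborhood of $T'$ into $T'$.
\end{enumerate}
\end{fact}

For the last item, take a neighborhood retraction and a fine triangulation. Then replace each barycentric coordinate $\lambda$ by $\max(\lambda-\delta,0)$, with $\delta$ small, and normalize.

\section{Homotopy problems}\label{sec_problems}

\subsection{Definition}

For $k\geq1$, let $\C_k(X)=(X\times I^k)/(X\times\{0\})$. The collapsed point is the \textbf{apex} $o$, and by convention $\C_k(\emptyset)=\{o\}$. Thus $\C(X):=\C_1(X)$ is the cone of $X$. A map $g:\C(X)\to M$ induces
\[
g^{(k)}:\C_k(X)\to M^k,\qquad g^{(k)}(y,s_1,\dots,s_k)=(g(y,s_1),\dots,g(y,s_k)).
\]
In particular $g^{(1)}=g$. The reader may wish to keep this case in mind, as it is enough for finite-dimensional spaces.

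\begin{defn}
A \textbf{homotopy problem} $\Pi$ of \textbf{arity} $k$ consists of
\begin{itemize}
\item a compact polyhedral pair $(M,M')$, a compact polyhedron $P$ and a map $p:M\to P$,
\item a compact polyhedral pair $(K,L)$ with $M^k\subseteq K$, and a retraction $q:K\to M^k$.
\end{itemize}
\end{defn}

We fix metrics on $P$ and $M$, and use the maximum metric on products.

\begin{defn}
Let $\epsilon\geq0$. A map $G:Z\to M^k$ is \textbf{$\epsilon$-compressible} if there is a homotopy $H_t:Z\to K$ with $H_0=G$, $H_1(Z)\subseteq L$ and $d(q\circ H_t,G)\leq\epsilon$ for all $t$.

Let $f:\C(X)\to P$. An \textbf{$\epsilon$-solution} for $f$ over $(X,A)$ is a map of pairs $g:(\C(X),\C(A))\to(M,M')$ such that $d(p\circ g,f)\leq\epsilon$ and $g^{(k)}$ is $\epsilon$-compressible.

When $\epsilon=0$ we simply say \textbf{compressible} and \textbf{solution}.
\end{defn}

\begin{defn}
A pair $(X,A)$ is \textbf{$\Pi$-minimal} if there are a map $f:\C(X)\to P$ and $\epsilon>0$ such that
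\begin{enumerate}
\item $f$ has no $\epsilon$-solution over $(X,A)$,
\item for every closed $Y\subsetneq X$, the restriction of $f$ to $\C(Y)$ has a solution over $(Y,Y\cap A)$.
\end{enumerate}
\end{defn}

By compactness, this notion does not depend on the metrics.

\begin{example}
Let $T$ be a compact polyhedron. Suppose that $u:A\to T$ does not extend to $X$, but that $u|_{Y\cap A}$ extends to $Y$ for every closed $Y\subsetneq X$. This is the situation of a ball and its boundary, and of every pair that is minimal for the invariant $\mathsf{E}(T)$ of \cite{AH}.

Embed $T$ in a cube $D$ and extend $u$ to $\bar u:X\to D$. Take
\[
P=\C(D),\qquad K=L=M=\C(D\times T),\qquad M'=\C(\{(t,t):t\in T\}),
\]
let $p$ be induced by the first projection, and let $f$ be the cone of $\bar u$. An extension over $Y$ gives a solution over $(Y,Y\cap A)$. For small $\epsilon$, an $\epsilon$-solution over $(X,A)$ would give, on the base of the cone, a map $X\to T$ that is close to $u$ on $A$. Fact \ref{fact_top}(1) rules this out, so $(X,A)$ is minimal for this problem.

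In the same way, suppose that $u:X\to T$ is null-homotopic on every proper closed subset but not on $X$. Then the cone of $u$ shows that $X$ is minimal for the problem with $P=\C(T)$ and $K=L=M=M'=\{((t',s),t)\in\C(T)\times T:s\leq1/2\text{ or }t=t'\}$.
\end{example}

We can now state the characterization.

\begin{thm}\label{thm_main}
There are a homotopy problem $\Pi_\infty$ of arity $2$ and homotopy problems $\Pi_d$ ($d\in\N$) of arity $1$ such that, for every pair $(X,A)$, the following statements are equivalent:
\begin{enumerate}
\item $(X,A)$ has strong computable type,
\item $(X,A)$ is $\Pi$-minimal for some homotopy problem $\Pi$,
\item $(X,A)$ is $\Pi_\infty$-minimal.
\end{enumerate}
When $\dim X\leq d$, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $(X,A)$ is $\Pi_d$-minimal.
\end{enumerate}
\end{thm}

Each of 3 and 4 implies 2. We prove $2\Rightarrow1$ now. The implications $1\Rightarrow4$ and $1\Rightarrow3$ are proved in Section \ref{sec_proof}.

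\subsection{Minimal pairs have strong computable type}

The maps $f$, $p$ and $q$ need not be computable. The margin $\epsilon$ allows us to replace them by computable data.

\begin{proof}[Proof of $2\Rightarrow1$]
Let $(X,A)\subseteq Q$ be any copy of a $\Pi$-minimal pair, with witness $f$.

Embed $P$ in a Euclidean space, and choose Euclidean embeddings $i$ of $M$ and $i'$ of $K$. Re-embed $M$ in some $\R^m$ by $x\mapsto(p(x),i(x))$. Then re-embed $K$ in some $\R^{mk}\times\R^l$ by $x\mapsto(q(x),i'(x)-i'(q(x)))$. Now $p$ and $q$ are coordinate projections, and the subset $M^k$ of $K$ is $M^k\times\{0\}$. Choose $\epsilon>0$ such that $f$ has no $\epsilon$-solution over $(X,A)$ for the induced metrics. We realize $\C_k(Q)$ as the computable set $\{(s,|s|y):s\in I^k,y\in Q\}$.

Let $\eta>0$ be a small rational number. By Fact \ref{fact_top}(4), there are finite unions of rational balls $U_M\supseteq M$, $U_{M'}\supseteq M'$, $U_K\supseteq K$, $U_L\supseteq L$ and maps
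\[
r:(U_M,U_{M'})\to(M,M'),\qquad r':(U_K,U_L)\to(K,L)
\]
that move points by less than $\eta$. Choose a computable map $f'$ on $\C(Q)$ with $|f'-f|<\eta$ on $\C(X)$.

Say that a compact pair $Y'\subseteq Y\subseteq Q$ is \emph{accepted} if there are a map $g:(\C(Y),\C(Y'))\to(U_M,U_{M'})$ and a homotopy $H_t:\C_k(Y)\to U_K$ such that $H_1$ takes values in $U_L$ and, for all $t$,
\[
|p\circ g-f'|<\eta,\qquad|H_0-(g^{(k)},0)|<\eta,\qquad|q\circ H_t-g^{(k)}|<\eta .
\]
These are effectively open conditions, quantified over sets that are semicomputable relative to $(Y,Y')$. Hence being accepted is semidecidable.

If $\eta$ is small enough, $(X,A)$ is not accepted. Indeed, suppose that $g$ and $H$ exist. The maps $(r\circ g)^{(k)}$ and $r'\circ H_0$ take values in $K$ and are $3\eta$-close, so they are joined by a homotopy in $K$ with small tracks. Follow this homotopy by $r'\circ H_t$. For small $\eta$, this shows that $r\circ g$ is an $\epsilon$-solution, a contradiction.

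Now let $U$ be a rational ball. If $U$ misses $X$, then $(X\setminus U,A\setminus U)=(X,A)$ is not accepted. If $U$ meets $X$, then $f$ has a solution over $(X\setminus U,A\setminus U)$, so this pair is accepted. The balls meeting $X$ can therefore be enumerated by any oracle relative to which $X$ and $A$ are semicomputable.
\end{proof}

\section{From enumerable sets to finite polyhedra}\label{sec_higman}

In this section we build a polyhedron over a torus in which compressibility tests whether a map, once lifted to $\R^N$, lands in one of a given effective sequence of open sets.

\subsection{Double cosets}

Higman's embedding theorem \cite{Higman61} states that a finitely generated group with a c.e.\ set of defining relations embeds in a finitely presented group. The next lemma is a variant of his construction of benign subgroups; see \cite[Section IV.7]{LS77}.

\begin{lem}\label{lem_group}
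Let $S\subseteq\Z^r$ be a c.e.\ set containing $0$. There are a finitely presented group $\Gamma$, finitely generated subgroups $\Lambda,\Lambda'$ of $\Gamma$ and a homomorphism $\theta:\Z^r\to\Gamma$ such that
\[
\theta(g)\in\Lambda'\Lambda\iff g\in S.
\]
\end{lem}

\begin{proof}
In the free product $G=\Z^r*\langle t\rangle$, the elements $t_g=gtg^{-1}$ ($g\in\Z^r$) freely generate the normal closure of $t$. Form the HNN extension
\[
\langle G,k\mid kt_gk^{-1}=t_g\text{ for }g\in S\rangle .
\]
By Britton's lemma, the elements of $G$ that commute with $k$ are exactly those of $\langle t_g:g\in S\rangle$. Thus $k$ commutes with $t_g$ if and only if $g\in S$. In particular, $k$ commutes with $t$. By Higman's theorem, this extension embeds in a finitely presented group $\Gamma_0$.

Let $\Gamma=\Gamma_0^4$ act on the set $\Gamma_0^2$ by $(a,b,c,d)\cdot(x,y)=(axb^{-1},cyd^{-1})$. Let $\Lambda$ be the stabilizer of $(t,t)$, and let $\Lambda'=\{(a,b,a,b):a,b\in\Gamma_0\}$. Both groups are isomorphic to $\Gamma_0^2$, and the $\Lambda'$-orbit of $(t,t)$ is the diagonal. Put
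\[
\theta(g)=(g,g,kgk^{-1},kgk^{-1}).
\]
Then $\theta(g)\cdot(t,t)=(t_g,kt_gk^{-1})$. So $\theta(g)\in\Lambda'\Lambda$ if and only if this point is on the diagonal, that is, if and only if $g\in S$.
\end{proof}

\subsection{Testing membership by a deformation}

Let $\T=\R/2\Z$, and write $\bar w$ for the composition of a map $w$ into $\R^N$ with the projection to $\T^N$. Let
\[
M_N=\{(s,\omega)\in I\times\T^N:s\geq1/4\text{ or }\omega=0\},
\]
with the maximum metric. This is a thickened torus with a segment attached. We call $s$ the \textbf{height}.

\begin{prop}\label{prop_test}
Let $(\Op_\iota)_{\iota\in\Z}$ be uniformly effectively open subsets of $\R^N$, with $[-1,1]^N\subseteq\Op_0$. There are a compact polyhedral pair $(K,L)$ with $M_N\subseteq K$ and a piecewise linear retraction $q:K\to M_N$ with the following properties. Let $Z$ be a path-connected compact space, and let $h:Z\to I$ and $w:Z\to\R^N$ be such that $(h,\bar w)$ takes values in $M_N$.
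\begin{enumerate}[(a)]
\item Suppose that $w(z)=0$ whenever $h(z)<1/4$, and that there is $\iota$ such that $\cB(w(z),2)\subseteq\Op_\iota$ whenever $h(z)>3/4$. Then $(h,\bar w)$ is compressible.
\item Suppose that some $z_0$ satisfies $h(z_0)\leq1/16$ and $w(z_0)=0$, and that $(h,\bar w)$ is $1/16$-compressible. Then there is $\iota$ such that $w(z)\in\Op_\iota$ whenever $h(z)\geq7/8$.
\end{enumerate}
\end{prop}

The idea is as follows. A deformation assigns to each point $z$ a path in a fiber of $q$. The homotopy class of this path records the integer part of $w(z)$, together with an integer $\iota$ that is chosen once, at $z_0$. At large heights the path is confined to a subcomplex, which forces its class into a double coset.

\begin{proof}
For $m\in\Z^N$, let $\square_m=m+I^N$, and let $\square_m^\delta$ be its open $\delta$-neighborhood. Each $m$ is uniquely of the form $j+2g$, with $j\in\{-1,0\}^N$ and $g\in\Z^N$. For each such $j$, the set
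\[
S_j=\{(-g,\iota)\in\Z^N\times\Z:\square_{j+2g}\subseteq\Op_\iota\}
\]
is c.e.\ and contains $0$. Let $\Gamma_j,\Lambda_j,\Lambda'_j,\theta_j$ be given by Lemma \ref{lem_group}.

\paragraph{The fibers.}
There is a compact polyhedron $F_j$ with $\pi_1(F_j,*)=\Gamma_j$ that contains the torus $T=\R^{N+1}/\Z^{N+1}$ and two finite bouquets of circles $W_j,W'_j$, such that:
\begin{itemize}
\item any two of $T,W_j,W'_j$ meet only at the base point $*$, which is the origin of $T$,
\item the inclusion of $T$ induces $\theta_j$,
\item the images of $\pi_1(W_j)$ and $\pi_1(W'_j)$ are $\Lambda_j$ and $\Lambda'_j$.
\end{itemize}
To obtain it, take the wedge of $T$, $W_j$, $W'_j$ and a presentation complex of $\Gamma_j$. For each generating circle of the first three, attach a $2$-cell identifying it with the intended element of $\Gamma_j$.

Fix a piecewise linear $\kappa:\R\to\R$ that vanishes on $[-1/4,5/4]$ and satisfies $\kappa(x+2)=\kappa(x)+1$. Define $a_j:\R^N\to\R^{N+1}$ by
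\[
a_j(x)=(\kappa(x_1-j_1),\dots,\kappa(x_N-j_N),0).
\]
It induces a map $\alpha_j:\T^N\to T$. On the closure of $\square_{j+2g}^{1/4}$ it has the constant value $(g,0)$. In particular $a_j(0)=0$.

\paragraph{The polyhedra.}
Let $K$ be the set of points $(s,\omega,(v_j)_j)\in M_N\times\prod_jF_j$ such that:
\begin{enumerate}[(K1)]
\item if $s<1/4$, then all the $v_j$ are one and the same point of the circle $\{0\}^N\times\R/\Z\subseteq T$,
\item if $s>3/4$ and $\omega$ lies in the image of $\square_j^{1/8}$, then $v_j\in W'_j$.
\end{enumerate}
This is a compact polyhedron. Let $L\subseteq K$ be defined by $v_j\in W_j$ for all $j$. Embed $M_N$ in $K$ by setting $v_j=\alpha_j(\omega)$. This is legitimate, because $\alpha_j(\omega)=*$ under the hypothesis of (K1) or of (K2). Let $q$ be the projection to $M_N$.

\paragraph{Proof of (a).}
Let $\gamma_j(z)$ be the projection to $T$ of the segment from $a_j(w(z))$ to $(0,\iota)$. It is a path from $\alpha_j(\bar w(z))$ to $*$ that depends continuously on $z$. When $h(z)<1/4$ we have $w(z)=0$, so these paths satisfy (K1). We now modify them in order to satisfy (K2).

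Consider the finitely many $m=j+2g$ such that $\square_m\subseteq\Op_\iota$ and $w(Z)$ meets the closure of $\square_m^{1/4}$. Let $Z_m$ be the preimage of this closure under $w$. For $z\in Z_m$, the path $\gamma_j(z)$ is a loop that does not depend on $z$, and its class is $\theta_j(-g,\iota)\in\Lambda'_j\Lambda_j$. Hence there is a homotopy $(\gamma_{m,\tau})_{\tau\in I}$ from this loop to a loop in $W'_j$, through paths that start at $*$ and end in $W_j$.

Choose $\beta_m:Z\to I$ that equals $1$ where $h\geq3/4$ and $w\in\square_m^{1/8}$, and equals $0$ where $h\leq1/2$ or $w\notin\square_m^{1/4}$. For $z\in Z_m$, replace $\gamma_j(z)$ by $\gamma_{m,\beta_m(z)}$. For a fixed $j$ the sets $Z_m$ are disjoint, so the new paths are well defined and continuous in $z$. They have the same starting points as before, they end in $W_j$, and they still satisfy (K1).

If $h(z)>3/4$ and $w(z)\in\square_m^{1/8}$ with $m=j+2g$, then $\square_m\subseteq\cB(w(z),2)\subseteq\Op_\iota$, so the new path $\gamma_j(z)$ lies in $W'_j$. Thus (K2) holds, and
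\[
H_t(z)=\bigl(h(z),\bar w(z),(\gamma_j(z)(t))_j\bigr)
\]
is the required homotopy.

\paragraph{Proof of (b).}
Let $H$ be a homotopy witnessing $1/16$-compressibility, and let $v_j(z)$ be the path in $F_j$ traced by the corresponding coordinate of $H_t(z)$. Precede it by the projection to $T$ of the segment from $0$ to $a_j(w(z))$. The result is a path from $*$ to $W_j$ that depends continuously on $z$. Such a path determines a coset in $\Gamma_j/\Lambda_j$. Since $Z$ is path-connected, this coset is the same for all $z$.

We first compute it at $z_0$. The segment is constant there, and the height of $H_t(z_0)$ stays below $1/4$. By (K1), all the $v_j(z_0)$ are the same path in the circle $\{0\}^N\times\R/\Z$. This path starts at $*$ and ends in $T\cap W_j=\{*\}$. If $\iota$ is its winding number, the coset is $\theta_j(0,\iota)\Lambda_j$ for every $j$.

Now suppose that $h(z)\geq7/8$, and choose $m=j+2g$ with $w(z)\in\square_m$. The segment for this $j$ projects to a loop of class $\theta_j(g,0)$. The hypothesis of (K2) holds at $H_t(z)$ for all $t$, so $v_j(z)$ lies in $W'_j$. It starts at $*$ and ends in $W'_j\cap W_j=\{*\}$, so it is a loop, with class $\lambda'\in\Lambda'_j$. Therefore
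\[
\theta_j(g,0)\,\lambda'\,\Lambda_j=\theta_j(0,\iota)\,\Lambda_j .
\]
It follows that $\theta_j(-g,\iota)\in\Lambda'_j\Lambda_j$, that is, $\square_m\subseteq\Op_\iota$. Hence $w(z)\in\Op_\iota$.
\end{proof}

We apply the proposition to a universal sequence. For $N\geq2$, fix an effective list $(\Op^e_\iota)_{\iota\in\Z}$, $e\geq1$, of all the uniformly effectively open sequences of subsets of $\R^{N-1}$. Put $\Op^0_\iota=\R^{N-1}$ and
\begin{equation}\label{eq_universal}
\Op_\iota=\bigcup_{e\geq0}\,(10e-4,10e+4)\times\Op^e_\iota .
\end{equation}
We denote the resulting objects by $K_N,L_N,q_N$. They depend on $N$ only.

\section{Proof of the characterization}\label{sec_proof}

\subsection{Preparation}

The first lemma makes Theorem \ref{thm_AH} stable under small deformations. Its proof is the category argument used for Theorem 4.11 in \cite{AH}.

\begin{lem}\label{lem_stable}
Suppose that a pair has strong computable type, and let $\Omega$ be as in Fact \ref{fact_top}(3). There are a copy $(X,A)\subseteq\Omega$, a number $\delta>0$ and a c.e.\ set $\V$ of pairs of basic open sets such that:
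\begin{enumerate}[(V1)]
\item for each closed $Y\subsetneq X$, some $(V,V')\in\V$ contains $(Y,Y\cap A)$,
\item no map $\varphi:X\to\Omega$ moving points by at most $\delta$ sends $(X,A)$ into a member of $\V$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem \ref{thm_AH} provides a c.e.\ set for each embedding of the pair in $\Omega$. There are countably many c.e.\ sets. By Fact \ref{fact_top}(3) and the Baire category theorem, a single $\V$ works for a family of embeddings that is dense in some open ball of the space of maps to $\Omega$. The maps that send the pair into a member of $\V$ form an open set. This set is disjoint from the family, hence from the ball. Take the copy given by an embedding of the family that lies in the ball, and take $\delta$ small.
\end{proof}

Given a closed $Y\subsetneq X$ and a pair $(V,V')$ as in (V1), we will use a \textbf{marker}. It consists of a closed neighborhood $Y'\subseteq V'$ of $Y\cap A$ in $Y$, and a map $a_Y:Y\to[0,3]$ that equals $0$ on $Y\cap A$ and $3$ outside $Y'$. We also fix a map $\chi:I\to I$ that equals $0$ on $[0,1/4]$ and $1$ on $[1/2,1]$.

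Our problems all have the same lifting part. For some $N'<N$, we take $M=M_N$ and $P=M_{N'}$. The map $p$ forgets the last $N-N'$ torus coordinates, and $M'$ is the set where the last torus coordinate is $0$. We call this the \textbf{lifting part of type $(N',N)$}. The maps $f$ will have the form $f(y,s)=(s,\bar F(y,s))$, where $F:\C(X)\to\R^{N'}$ vanishes for $s\leq1/4$.

\begin{lem}\label{lem_lift}
In this setting, every $1/16$-solution over $(X,A)$ has the form $(h,\bar w)$, where $w(o)=0$, $|h(y,s)-s|\leq1/16$, the first $N'$ coordinates of $w$ are within $1/16$ of $F$, and the last coordinate of $w$ vanishes on $\C(A)$.
\end{lem}

\begin{proof}
The bound on $h$ is part of the definition. The height at $o$ is below $1/4$, so the torus coordinate at $o$ is $0$. The cone is contractible, so the torus coordinate lifts to a map $w$ with $w(o)=0$.

The difference between $F$ and the first $N'$ coordinates of $w$ vanishes at $o$ and stays within $1/16$ of $2\Z^{N'}$. By connectedness, it stays within $1/16$ of $0$. Likewise, the last coordinate of $w$ takes values in $2\Z$ on the connected set $\C(A)$, and vanishes at $o$.
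\end{proof}

\subsection{Finite-dimensional pairs}

Let $n=2d+1$ and $N=2n+2$. The problem $\Pi_d$ has the lifting part of type $(n+1,N)$, together with $K_N,L_N,q_N$. We write points of $\R^N$ as $(c,x,u,a)\in\R\times\R^n\times\R^n\times\R$.

The coordinates $c$ and $x$ are prescribed by $f$. They hold a program and a picture of $X$ at a fixed scale. The coordinate $u$ is free, and holds a picture at an arbitrarily fine scale. The coordinate $a$ marks $A$.

\begin{proof}[Proof of $1\Rightarrow4$ in Theorem \ref{thm_main}]
Apply Lemma \ref{lem_stable} with $\Omega=I^n$. Replace each basic open set by its preimage under the coordinatewise retraction $\R^n\to I^n$. We obtain a uniformly effective sequence $(V_i,V'_i)$ of pairs of open subsets of $\R^n$. It satisfies (V1), and it satisfies (V2) for maps $X\to\R^n$ and the maximum norm.

Fix an integer $R_0\geq6/\delta$. Let the integers $\iota$ code the pairs $(i,R)$, where $R\geq R_0$ is an integer. Consider the set of $(x,u,a)$ such that
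\begin{equation}\label{eq_test}
\Bigl|\frac uR-\frac x{R_0}\Bigr|<\frac5{R_0},\qquad\frac uR\in V_i,\qquad\text{and}\qquad\Bigl(a\neq0\ \text{ or }\ \frac uR\in V'_i\Bigr).
\end{equation}
It is effectively open, uniformly in $\iota$, so it equals $\Op^e_\iota$ for some fixed $e\geq1$. Define $f$ by
\[
F(y,s)=\chi(s)\,(10e,\,R_0y).
\]

Let $Y\subsetneq X$ be closed. Choose $i$ by (V1), and a marker $Y',a_Y$. Take $R\geq R_0$ so large that the closed $2/R$-neighborhoods of $Y$ and $Y'$ lie in $V_i$ and $V'_i$ respectively. Let $\iota$ code $(i,R)$, and put
\[
w(y,s)=\chi(s)\,(10e,\,R_0y,\,Ry,\,a_Y(y)).
\]
Suppose that $s>3/4$ and that $(c,x,u,a)$ is within $2$ of $w(y,s)$. Then $|u/R-y|\leq2/R$ and $|x/R_0-y|\leq2/R_0$. Moreover, if $a=0$ then $a_Y(y)\leq2$, so $y\in Y'$. Hence \eqref{eq_test} holds, and the point lies in $\Op_\iota$ by \eqref{eq_universal}. By Proposition \ref{prop_test}(a), the map $(s,\bar w)$ is compressible. It is therefore a solution over $(Y,Y\cap A)$.

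Now suppose that there is a $1/16$-solution over $(X,A)$, and write it as in Lemma \ref{lem_lift}, with $w=(c,x,u,a)$. By Proposition \ref{prop_test}(b), there is $\iota$, coding some $(i,R)$, such that $w(y,1)\in\Op_\iota$ for all $y\in X$. Since $|c(y,1)-10e|\leq1/16$, the other coordinates satisfy \eqref{eq_test}.

Let $\varphi(y)=u(y,1)/R$. This map sends $X$ into $V_i$. It sends $A$ into $V'_i$, because $a$ vanishes on $\C(A)$. Finally $|x(y,1)-R_0y|\leq1/16$, so $|\varphi(y)-y|<6/R_0\leq\delta$. This contradicts (V2).
\end{proof}

\subsection{Arbitrary pairs}

An infinite-dimensional space has no faithful picture in a fixed torus. Instead, each ray of the cone will spell out a partition of unity, one value at a time. Comparing two points of a ray is enough to check that what is written is consistent.

The problem $\Pi_\infty$ has the lifting part of type $(3,7)$, so $M=M_7$. Define
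\[
\mu:M^2\to M_{14},\qquad\mu\bigl((s,\omega),(s',\omega')\bigr)=\bigl(\operatorname{median}(s,s',1/2),\,\omega,\,\omega'\bigr).
\]
If the median is below $1/4$ then so are $s$ and $s'$, so $\mu$ is well defined. It is piecewise linear and $1$-Lipschitz. Let
\[
K=\{(\beta,z)\in M^2\times K_{14}:\mu(\beta)=q_{14}(z)\},
\]
and let $L\subseteq K$ be defined by $z\in L_{14}$. Embed $M^2$ in $K$ by $\beta\mapsto(\beta,\mu(\beta))$, and let $q$ be the first projection. For a map $G$ into $M^2$, it is immediate that:
\begin{itemize}
\item if $\mu\circ G$ is compressible, then so is $G$,
\item if $G$ is $\epsilon$-compressible, then so is $\mu\circ G$.
\end{itemize}

\begin{proof}[Proof of $1\Rightarrow3$ in Theorem \ref{thm_main}]
Apply Lemma \ref{lem_stable} with $\Omega=Q$. Fix positive integers $n$ and $R_0$ with $2^{-n}+5/R_0\leq\delta$.

A \emph{pattern} consists of a pair $(V,V')\in\V$, a rational $\rho>0$, rational points $z_1,\dots,z_r\in Q$ with $r\geq1$, and a set of \emph{marked} indices. We require that $\cB(z_b,2\rho)\subseteq V$ for every $b$, and that $\cB(z_b,2\rho)\subseteq V'$ for every marked $b$. The set of patterns is c.e. We write $z_{b,l}$ for the $l$th coordinate of $z_b$.

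Fix a pattern, and write points of $\R^7$ as $\xi=(c,\tau,x,t,u,v,a)$. For $1\leq b\leq r+1$, say that $\xi$ is \emph{at station $b$} if $|t-10b|\leq1$. Say that $\xi$ \emph{flags} $b$ if $b\leq r$, $\xi$ is at station $b$, and $v\geq3$. Call a pair $(\xi,\xi')$ \emph{admissible} if the following conditions hold, where primes denote coordinates of $\xi'$.
\begin{enumerate}[(C1)]
\item If $\tau\leq1$ then $t<3$. If $\tau\geq10n+9$ then $t>10(r+1)$.
\item If $\xi$ is at station $1$ then $u<3$. If $\xi$ is at station $r+1$ then $u>10r+3$.
\item If $\xi$ is at station $b\leq r$ and $\xi'$ is at station $b+1$, then $u'<u+v+7$.
\item If $\xi$ flags $b$ and $\xi'$ flags $b'$, then $d(z_b,z_{b'})\leq2\rho$.
\item If $\xi$ flags $b$ and $a=0$, then $b$ is marked.
\item If $\xi$ flags $b$ and $|\tau'-10l|\leq1$ with $1\leq l\leq n$, then $|x'-R_0z_{b,l}|<4$.
\end{enumerate}
Each hypothesis is a closed condition on $(\xi,\xi')$ and each conclusion is an open one. So admissibility is effectively open, uniformly in the pattern, and it does not involve $c$. Hence there is $e\geq1$ such that $\Op^e_\iota\subseteq\R^{13}$ describes the admissible pairs when $\iota$ codes a pattern, and is empty otherwise.

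We define $f$ by $F=(c,\tau,x)$, as follows. Put $c=10e\,\chi(s)$. Let $\tau=\tau(s)$ vanish for $s\leq15/16$ and then increase linearly to $\tau(1)=10(n+1)$. Let $x(y,s)$ be continuous, equal to $0$ when $\tau(s)=0$, and equal to $R_0y_l$ when $|\tau(s)-10l|\leq3$ with $1\leq l\leq n$.

\begin{claim}
For every closed $Y\subsetneq X$, there is a solution over $(Y,Y\cap A)$.
\end{claim}

If $Y$ is empty, Proposition \ref{prop_test}(a) applies to the apex with any $\iota$. Otherwise choose $(V,V')$ by (V1), and a marker $Y',a_Y$. Take a rational $\rho\leq2^{-n}/R_0$ such that the closed $3\rho$-neighborhoods of $Y$ and $Y'$ lie in $V$ and $V'$ respectively. Cover $Y$ by rational balls $B(z_b,\rho)$, $1\leq b\leq r$, each of which meets $Y$. Mark $b$ when its ball meets $Y'$. This is a pattern; let $\iota$ be its code. Let $(\lambda_b)$ be a partition of unity on $Y$ subordinate to the cover, and put $\lambda_{r+1}=0$.

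Choose a continuous $t(s)$ that equals $0$ when $\tau(s)\leq3$ and equals $10(r+2)$ when $\tau(s)\geq10n+7$. Choose continuous $u(y,s)$ and $v(y,s)$ that vanish when $t(s)=0$ and satisfy
\[
u=(10r+6)\sum_{b'<b}\lambda_{b'}(y),\qquad v=(10r+6)\,\lambda_b(y)
\]
whenever $|t(s)-10b|\leq3$ with $1\leq b\leq r+1$. Let $w=(F,t,u,v,\chi(s)a_Y(y))$. It vanishes for $s\leq1/4$.

Suppose that $s,s'>3/4$ and that $(\xi,\xi')$ is within $2$ of $(w(y,s),w(y,s'))$. We check that this pair is admissible.
\begin{itemize}
\item Conditions (C1), (C2) and (C3) follow from the formulas for $t$, $u$ and $v$. In (C3), the quantity $u'-u-v$ is $0$ before perturbation, so it is at most $6$.
\item If $\xi$ or $\xi'$ flags $b$, then $\lambda_b(y)>0$, so $d(y,z_b)<\rho$. This gives (C4).
\item If $a=0$ then $y\in Y'$, so every flagged index is marked. This gives (C5).
\item In (C6) we have $|x'-R_0y_l|\leq2$ and $R_0|y_l-z_{b,l}|\leq R_02^l\rho\leq1$.
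\end{itemize}
Let $g=(s,\bar w)$. The height of $\mu\circ g^{(2)}$ is below $1/4$ only if both $s$ and $s'$ are, and it exceeds $3/4$ only if both do. So Proposition \ref{prop_test}(a) applies on $\C_2(Y)$ and shows that $\mu\circ g^{(2)}$ is compressible. Hence $g$ is a solution, and the claim is proved.

\begin{claim}
There is no $1/16$-solution over $(X,A)$.
\end{claim}

Suppose that $g=(h,\bar w)$ is one, written as in Lemma \ref{lem_lift}. From now on, $t,u,v$ denote coordinates of this $w$. Let $J=[15/16,1]$. For $s,s'\in J$, the height of $\mu\circ g^{(2)}$ at $(y,s,s')$ is at least $7/8$, and the first coordinate of $w(y,s)$ is within $1/16$ of $10e$. By Proposition \ref{prop_test}(b) on $\C_2(X)$, there is a single pattern for which $(w(y,s),w(y,s'))$ is admissible for all $y\in X$ and all $s,s'\in J$.

For $1\leq b\leq r$, consider the open set
\[
U_b=\{y\in X:\text{for some }s\in J,\ |t(y,s)-10b|<1\text{ and }v(y,s)>3\}.
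\]
These sets cover $X$. Indeed, fix $y$. By (C1), $t(y,\cdot)$ goes from below $3$ to above $10(r+1)$ on $J$. So for each $b\leq r+1$ there is $s_b\in J$ with $t(y,s_b)=10b$. If $v(y,s_b)\leq3$ for all $b\leq r$, then (C3) and the first half of (C2) give $u(y,s_{r+1})<3+10r$. This contradicts the second half of (C2).

Let $(\lambda_b)$ be a partition of unity on $X$ subordinate to $(U_b)$, and put
\[
\varphi(y)=\sum_b\lambda_b(y)\,z_b\in Q .
\]
Let $y\in U_b$. By (C4) and convexity, $\varphi(y)\in\cB(z_b,2\rho)\subseteq V$. If $y\in A$, then the last coordinate of $w$ vanishes along the ray of $y$. So $b$ is marked by (C5), and $\varphi(y)\in V'$.

Finally, for $l\leq n$, apply (C6) at the parameter $s'\in J$ for which the coordinate $\tau$ of $F$ equals $10l$. By Lemma \ref{lem_lift}, it gives $|y_l-z_{b,l}|<5/R_0$ whenever $y\in U_b$. Hence $d(\varphi(y),y)\leq5/R_0+2^{-n}\leq\delta$, which contradicts (V2).

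The two claims show that $(X,A)$ is $\Pi_\infty$-minimal. This completes the proof of Theorem \ref{thm_main}.
\end{proof}

\section{Rigidity is not enough}\label{sec_oracle}

We now show that the condition in Theorem \ref{thm_main} is strictly stronger than rigidity, and we determine how strong an oracle is needed to close the gap.

\subsection{Absolute neighborhood retracts}

For ANRs, one oracle always works. No effectiveness assumption on the space is needed.

\begin{thm}\label{thm_ANR}
For a compact ANR $X$, the following statements are equivalent:
\begin{enumerate}
\item $X$ has the $\epsilon$-surjection property for some $\epsilon>0$,
\item $X$ is rigid,
\item $X$ has strong computable type relative to $\emptyset'$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm_rigid} gives $3\Rightarrow2$, and $2\Rightarrow1$ is clear. Assume 1 and let $X\subseteq Q$ be any copy. It has the $2\eta$-surjection property for some rational $\eta>0$.

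Choose an open set $W\supseteq X$ and a retraction $r:W\to X$ that moves points by less than $\eta$. Choose a finite union $N$ of closed rational balls with $X\subseteq N\subseteq W$. Let $\V$ be the family of basic open sets $V$ such that no map $N\to V$ moves every point by less than $\eta$. The complement of $\V$ is c.e., so $\V$ is computable from $\emptyset'$.

If $X\subseteq V$, then $r|_N$ shows that $V\notin\V$. Let $Y\subsetneq X$ be closed, pick $x\in X\setminus Y$, and choose a basic open set $V$ with $Y\subseteq V\subseteq r^{-1}(X\setminus\{x\})$. If a map $g:N\to V$ moved every point by less than $\eta$, then $r\circ g|_X$ would omit $x$ and move points by less than $2\eta$. So $V\in\V$.

Thus a ball $U$ meets $X$ if and only if $X\setminus U$ is contained in a member of $\V$. This is semidecidable relative to $\emptyset'$.
\end{proof}

The halting problem cannot be replaced by anything weaker.

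\begin{thm}\label{thm_counter}
There is a semicomputable compact ANR $X$ of dimension at most $3$ that has the $\epsilon$-surjection property for some $\epsilon>0$, and such that every oracle computing $X$ computes $\emptyset'$. Hence $X$ does not have computable type, and it has strong computable type relative to $O$ if and only if $O$ computes $\emptyset'$.
\end{thm}

The space is a sphere in which infinitely many small disks are replaced by contractible complexes. Each complex has a $2$-cell that cannot be avoided, because a certain word is non-trivial in a group. If the word turns out to be trivial, we can retreat from that cell.

\begin{proof}
Gonz\'alez-Acu\~na, Gordon and Simon \cite[Section 3]{GGS10} proved that every finitely presented group embeds in a finitely presented group $G$ that is the normal closure of one element $\nu$ and satisfies $H_1(G)\cong\Z$ and $H_2(G)=0$. By Higman's theorem, we can choose $G$ and a computable sequence of words $\ell_i$ such that $\ell_i=1$ in $G$ if and only if $i\in\emptyset'$.

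\paragraph{The pieces.}
Since $H_2(G)=0$, the second homology of a presentation complex of $G$ is spherical. Attaching $3$-cells along a basis gives a compact polyhedron $C_0$ with fundamental group $G$ and with the homology of a circle. Attach an open $2$-cell $E$ along $\nu$. The result $C=C_0\cup E$ is simply connected and acyclic, hence contractible. We realize $(C,C_0)$ as a rational polyhedral pair in some $\R^k$. For $x\in E$, the set $C\setminus\{x\}$ retracts onto $C_0$.

Fix a computable path $\sigma$ that starts at the base point and fills $C_0$. Let $w_i:\mathbb{S}_1\to C_0$ be the loop $\ell_i\sigma\sigma^{-1}$. It is surjective and represents $\ell_i$. Consider the following subsets of $\R^2\times\R\times\R^k$:
\[
Y_i^0=\{((1-t)u,\,t,\,t\,w_i(u)):u\in\mathbb{S}_1,\ t\in I\},\qquad Y_i=Y_i^0\cup(\{0\}\times\{1\}\times C).
\]
They are the mapping cylinders of $w_i$, viewed as a map into $C_0$ and into $C$ respectively. We add three more coordinates and define a piece $N_i$, bounded by the unit circle of the plane.
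\begin{itemize}
\item If $i\notin\emptyset'$, let $N_i=Y_i\times\{0\}$.
\item If $i$ enters $\emptyset'$ at stage $s$, then $w_i$ is null-homotopic in $C_0$. We can then compute a map $h_i$ from the unit disk to $Y_i^0$ that is the identity on the boundary circle. Let $N_i$ be the image of the embedding
\[
z\mapsto\bigl(h_i(z),\ 2^{-s}(1-\|z\|)z,\ 2^{-s}(1-\|z\|)\bigr),
\]
where $\|z\|$ is the Euclidean norm.
\end{itemize}
In both cases $N_i$ is an absolute retract, by Fact \ref{fact_top}(2).

Let $S$ be the boundary of $[-4,4]^2\times[-1,0]$. In its top face, let $D_i$ be the closed round disk with center $(2^{-i},0)$ and radius $2^{-i-3}$. These disks are disjoint and converge to the origin. Let $X$ be obtained from $S$ by replacing each $D_i$ with the image of $N_i$ under the homothety that takes the unit disk to $D_i$. We still call this image $N_i$. It lies over $D_i$ and meets $S$ exactly in $\partial D_i$. The set $X$ is compact. It is a countable union of closed sets of dimension at most $3$, so $\dim X\leq3$. A computable affine map places it in $Q$.

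\paragraph{Computability.}
Before rescaling, the sets $Y_i$ are uniformly computable. If $i$ has not entered $\emptyset'$ by stage $s$, then $N_i$ lies within $2^{-s}$ of $Y_i\times\{0\}$. If $i$ has entered, then $N_i$ is known. So the $N_i$ are uniformly semicomputable, and $X$ is semicomputable.

Fix a rational point of $E$. A small ball of fixed radius around it misses $Y_i^0\times\R^3$ for every $i$. After rescaling, we get a computable sequence of balls, the $i$th of which meets $X$ if and only if $i\notin\emptyset'$. So every oracle computing $X$ computes $\emptyset'$.

\paragraph{$X$ is an ANR.}
Define $c:X\to S$ to be the identity outside the pieces, the projection to the plane on the cylinder pieces, and the inverse of the rescaled parametrization on the disk pieces. The fiber of $c$ through $x$ is $\{x\}$, unless $x$ lies in one of the copies of $C$.

As $N_i$ is an absolute retract, the identity of $\partial D_i$ extends to a map $D_i\to N_i$. These extensions define a map $j:S\to X$. On each $D_i$ and each $N_i$, the maps $c\circ j$ and $j\circ c$ respectively are homotopic to the identity, within that set and relative to $\partial D_i$. The diameters tend to $0$, so these homotopies fit together.

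In particular, $c^{-1}(D)$ is contractible for each disk $D$ centered at the origin whose boundary misses all the $D_i$. There are arbitrarily small such disks, so $X$ is locally contractible at the origin. Near any other point, $X$ agrees with a sphere in which at most one disk has been replaced, and this is an ANR. By Fact \ref{fact_top}(2), $X$ is an ANR.

\paragraph{The surjection property.}
Let $\varphi:X\to X$ be close enough to the identity. Then $\varphi$ is homotopic to the identity, so $c\circ\varphi\circ j$ has degree one and is onto. Hence $\varphi(X)$ contains every point outside the copies of $C$. As $\varphi(X)$ is closed and each $w_i$ is surjective, it also contains the copies of $C_0$.

It remains to consider a point $x$ in the copy of $E$ in $N_i$, where $i\notin\emptyset'$. Suppose that $x\notin\varphi(X)$. Let $D$ and $D^+$ be the disks of radii $2$ and $3$ around the origin, and let $\gamma=\partial D$. If $\varphi$ is close enough to the identity, independently of $i$ and $x$, then it sends $c^{-1}(D)$ into $c^{-1}(D^+)$, and $\varphi\circ\gamma$ is homotopic to $\gamma$ in a flat annulus around $\gamma$. Since $c^{-1}(D)$ is contractible, $\gamma$ is null-homotopic in $c^{-1}(D^+)\setminus\{x\}$.

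This space retracts onto $N_i\setminus\{x\}$: apply $c$ outside $N_i$, then retract radially onto $\partial D_i$. In turn, $N_i\setminus\{x\}$ retracts onto $C_0$. The composite retraction takes $\gamma$ to a loop homotopic to $w_i$. So $\ell_i=1$ in $G$, a contradiction.

The last assertion of the theorem now follows from Theorem \ref{thm_ANR}.
\end{proof}

By Theorem \ref{thm_main}, this rigid ANR is minimal for no homotopy problem.

\subsection{One-dimensional spaces}

Let $\Sigma\subseteq\{0,1\}^\Z$ be a non-empty subshift, and let $\Lang(\Sigma)$ be the set of finite words that occur in it. Its \textbf{suspension} $\Susp(\Sigma)$ is the quotient of $\Sigma\times\R$ in which $(x,t+1)$ is identified with the pair formed by the shift of $x$ and $t$. It is a compact space of dimension one.

By analogy with the topological notion, Amir and Hellouin de Menibus \cite{AHM25} say that a subshift has strong computable type if its language can be enumerated from any enumeration of the complement; see also \cite{Jeandel17}. Suspension turns this analogy into an equivalence.

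\begin{prop}\label{prop_susp}
$\Susp(\Sigma)$ has strong computable type relative to $O$ if and only if $\Lang(\Sigma)$ is c.e.\ in every oracle that computes $O$ and enumerates the complement of $\Lang(\Sigma)$.
\end{prop}

\begin{proof}
The suspension of the full shift has an obvious computable embedding in $Q$. In this embedding, an enumeration of the complement of $\Lang(\Sigma)$ makes $\Susp(\Sigma)$ semicomputable, and an oracle computing $\Susp(\Sigma)$ enumerates $\Lang(\Sigma)$. This proves one implication.

For the converse, let $G_n$ be the directed graph whose edges are the words of length $2n+1$, each running from its prefix of length $2n$ to its suffix of length $2n$. Edges have length $1$. Let $\pi_n:\Susp(\Sigma)\to G_n$ send $[x,t]$, for $t\in I$, to the point with parameter $t$ on the edge $x_{-n}\cdots x_n$. Let $\lambda_n:G_n\to G_0$ send each edge to its middle letter, so that $\lambda_n\circ\pi_n=\pi_0$.

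Identify $\Susp(\Sigma)$ with a copy $X\subseteq Q$ that is semicomputable relative to an oracle $O'$ computing $O$. Finite graphs have computable neighborhood retractions. So there is a computable map $\rho$, from a basic open neighborhood of $X$ to $G_0$, with $d(\rho,\pi_0)<1/16$ on $X$.

Let $z$ be a rational interior point of an edge of $G_n$. Say that a closed set $Y\subseteq X$ \emph{avoids} $z$ if some map $g:Y\to G_n\setminus\{z\}$ satisfies $d(\lambda_n\circ g,\rho)<1/16$. This condition is semidecidable, and it holds if $z\notin\pi_n(Y)$.

We claim that $X$ does not avoid $z$ when the edge of $z$ belongs to $\Lang(\Sigma)$. Choose $x\in\Sigma$ such that $x_{-n}\cdots x_n$ is this edge, and let $g:X\to G_n$ satisfy the inequality. The path $t\mapsto g([x,t])$ projects to within $1/8$ of the path $t\mapsto\pi_0([x,t])$. On $[i+1/4,i+3/4]$, it therefore stays inside a single edge $e_i$, whose middle letter is $x_i$. On $[i-1/4,i+1/4]$, it stays within $3/8$ of a single vertex, which must be the end of $e_{i-1}$ and the start of $e_i$. A bi-infinite directed path in $G_n$ is determined by the middle letters of its edges, so $e_0=x_{-n}\cdots x_n$. Our path crosses $e_0$ from end to end, so it passes through $z$. This proves the claim.

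It follows that a word of odd length is outside $\Lang(\Sigma)$ if and only if $X$ avoids the midpoint of its edge. So $O'$ enumerates the complement of $\Lang(\Sigma)$. By hypothesis, it also enumerates $\Lang(\Sigma)$.

Finally, a ball $U$ meets $X$ if and only if $X\setminus U$ avoids a rational interior point of some edge belonging to $\Lang(\Sigma)$. The claim gives one direction. For the other, $U$ contains a point $[x,t]$ with $t\in(0,1)$ rational, and for large $n$ it contains the whole fiber of $\pi_n$ through this point. Hence $X$ is computable relative to $O'$.
\end{proof}

\begin{cor}\label{cor_curves}
There are compact spaces of dimension one with each of the following properties:
\begin{enumerate}
\item for a given oracle $O$, being rigid without having strong computable type relative to $O$,
\item having strong computable type and properly containing a copy of itself,
\item having strong computable type and infinitely many connected components.
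\end{enumerate}
\end{cor}

\begin{proof}
Every $\Susp(\Sigma)$ has strong computable type relative to $\Lang(\Sigma)$, so it is rigid by Theorem \ref{thm_rigid}. For 1, forbid the words $10^k1$ with $k$ in the Turing jump of $O$. The complement of the language is c.e.\ in $O$, and the language is not.

For 2, take the full shift, whose language is decidable. The substitution $0\mapsto0$, $1\mapsto10$ induces a homeomorphism from its suspension onto the suspension of the proper subshift that forbids $11$.

For 3, let $\Sigma$ be the closure of the union of the periodic orbits of $(0^k1)^\infty$, $k\geq1$. Its language is decidable. Each of these orbits is isolated, so each gives a circle that is open and closed in the suspension.
\end{proof}

\section{Open questions}

We used arity $2$ only to handle infinite-dimensional spaces.

\begin{question}
Is every pair with strong computable type minimal for a homotopy problem of arity $1$?
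\end{question}

The examples in Section \ref{sec_problems} use the lifting step alone, whereas our proof depends on the deformation step.

\begin{question}
Is every finite-dimensional pair with strong computable type minimal for a problem of arity $1$ in which $K=L=M$?
\end{question}

The space of Theorem \ref{thm_counter} needs $3$-cells to make its pieces contractible, and we have not tried to place the spaces of Corollary \ref{cor_curves} in the plane.

\begin{question}
Does rigidity imply strong computable type for two-dimensional compact ANRs? Does it for compact subsets of the plane?
\end{question}

\end{document}
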